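\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathbb{F}}
\newcommand{\fZ}{\mathbb{Z}}
\newcommand{\htop}{h_{\mathrm{top}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Entropy of Covers and Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three measure theoretical entropies $h^-_\mu$, $h^e_\mu$, $h^+_\mu$ of a
cover are known to coincide for actions of $\fZ$ and of amenable groups. We
determine how much of this holds for sofic groups. The first two always
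coincide. The third agrees with them for all actions if and only if the group
is amenable. For every non amenable sofic group the failure is as large as
possible: each Bernoulli shift on a finite alphabet has a clopen cover of
arbitrarily small topological entropy, all of whose refining partitions carry
almost the whole entropy of the shift. It follows that the variational
inequality of Glasner and Weiss also characterizes amenability.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite sofic group. A $G$-system is a compact
metric space $X$ on which $G$ acts by homeomorphisms, and $\cM_G(X)$ is its set
of invariant probability measures. Every measure preserving action of $G$ on a
standard probability space has a model of this kind.

For $G=\fZ$, three entropies have been attached to a finite cover $\cU$:
\begin{enumerate}
\item $h^+_\mu(\cU)=\inf_{\alpha\succeq\cU}h_\mu(\alpha)$,
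\item $h^-_\mu(\cU)=\lim\frac1n\inf_{\alpha\succeq\cU_0^{n-1}}H_\mu(\alpha)$,
\item $h^e_\mu(\cU)=\lim\frac1n\log\cN(\cU_0^{n-1},\epsilon,\mu)$, for
ergodic $\mu$.
\end{enumerate}
Here $\alpha$ runs over partitions, and $\cN$ counts the sets needed to cover
more than $1-\epsilon$ of the measure. The first two are due to Romagnoli [R].
Shapira [S] introduced the third and proved that all three are equal; for open
covers, $h^+_\mu=h^-_\mu$ also follows from [HMRY] and [GW]. Huang, Ye and
Zhang [HYZ] extended the equality $h^+_\mu=h^-_\mu$ to all amenable groups, and
gave a covering formula in that setting.

Bowen [B] and Kerr and Li [KL] carried entropy theory over to sofic groups.
Zhang [Z] then defined the sofic entropy of a cover, proved the local
variational principle for it, and showed that it takes the classical value
when the group is amenable. This leaves the question whether the theorem of
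[S] holds for sofic groups. In particular, can the entropy of a cover still be
computed from the partitions that refine it? To our knowledge this has been
known only in the amenable case.

We answer the question for every infinite sofic group and every sofic
approximation. In section 3 we give sofic versions of the three notions and
show, by a short covering argument, that $h^e_\mu$ does not depend on
$\epsilon$ and that
\[h^-_\mu(\cU)=h^e_\mu(\cU)\le h^+_\mu(\cU)\]
in all cases (Theorem \ref{two}).

Our main result is Theorem \ref{main}. If $G$ is not amenable, then for every
Bernoulli shift $(K^G,\mu=\kappa^G)$ on a finite alphabet and every
$\epsilon>0$, there is a clopen cover $\cU$ with
\[h^-_\mu(\cU)=h^e_\mu(\cU)\le\htop(\cU)<\epsilon
\qquad\text{and}\qquad h^+_\mu(\cU)\ge H(\kappa)-\epsilon .\]
Since $H(\kappa)$ is the entropy of the whole system, no larger gap is
possible. One cover serves all sofic approximations, and nothing is assumed
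about free subgroups of $G$.

For amenable $G$ we observe that the known equality can be made uniform: a
single partition is almost optimal for all invariant measures (Theorem
\ref{uniform}). We conclude that the equality of the three entropies, and the
inequality $h^+_\mu(\cU)\le\htop(\cU)$ of [GW], are each equivalent to the
amenability of $G$ (Theorem \ref{char}). The amenable case of the equality is
quoted from [HYZ] and [Z], not reproved. The sources of the tools used in the
main proof are listed at the end of section 4.

\section{Preliminaries}

Logarithms are natural unless a base is shown, and $e$ is the identity of $G$.

\begin{definition}\hspace{1cm}
\begin{itemize}
\item Covers and partitions are finite and Borel. We write $\cU\succeq\cV$, and
say that $\cU$ refines $\cV$, if each member of $\cU$ lies in a member of $\cV$.
\item We also regard a partition $\alpha$ as a map into a finite set. For
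$E\subset G$, the $(\alpha,E)$-name of $x$ is $(\alpha(gx))_{g\in E}$.
\item $\cN(\cU,\Omega)$ is the least number of members of $\cU$ whose union
contains the set $\Omega$.
\item For a probability measure $\nu$, $\cN(\cU,\epsilon,\nu)$ is the least
number of members of $\cU$ whose union has measure greater than $1-\epsilon$,
and $H_\nu(\cU)=\inf_{\alpha\succeq\cU}H_\nu(\alpha)$.
\item For a finite set $V$, $\cU^V$ is the cover of $X^V$ by the sets
$\prod_{v\in V}U_v$ with $U_v\in\cU$.
\end{itemize}
\end{definition}

Write $H(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. The usual bound
on sums of binomial coefficients gives the following.

\begin{lem}\label{count}
Let $0<\delta\le\frac12$ and $q\ge1$. Over an alphabet of at most $q+1$
letters, at most $\exp((H(\delta)+\delta\log q)|V|)$ words indexed by $V$
differ from a given word in no more than $\delta|V|$ places.
\end{lem}

\begin{definition}
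A sofic approximation is a sequence of maps $\sigma_n:G\to\mathrm{Sym}(V_n)$,
with $V_n$ finite, such that for all $g,h\in G$ and all but $o(|V_n|)$ points
$v\in V_n$ we have $\sigma_n(gh)v=\sigma_n(g)\sigma_n(h)v$, and also
$\sigma_n(g)v\ne\sigma_n(h)v$ if $g\neq h$.
\end{definition}

We fix an arbitrary sofic approximation. As $G$ is infinite, $|V_n|\to\infty$.

\begin{definition}
Let $X$ be a $G$-system, $E\subset G$ finite and nonempty, and $\delta>0$.
\begin{itemize}
\item $\Omega_n(E,\delta)$ is the set of $\phi\in X^{V_n}$ such that
\[\frac1{|V_n|}\sum_v\mathrm{dist}\big(g\phi(v),\phi(\sigma_n(g)v)\big)^2
<\delta^2\qquad\text{for all }g\in E.\]
\item Let $\mu\in\cM_G(X)$ and $\theta=(E,\delta,\Phi)$, where $\Phi$ is a
finite set of continuous functions on $X$. Then $\Omega_n^\mu(\theta)$ is the
set of $\phi\in\Omega_n(E,\delta)$ such that
$\big|\frac1{|V_n|}\sum_vf(\phi(v))-\int f\,d\mu\big|<\delta$ for all
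$f\in\Phi$.
\end{itemize}
\end{definition}

\section{Sofic entropy of covers}

Let $X$ be a $G$-system and $\mu\in\cM_G(X)$. We use the conventions
$\log0=\sup\emptyset=-\infty$. The first two quantities below are those of
[Z]. The last two are our transcriptions of the definitions in [R] and [S].

\begin{definition}
For an open cover $\cU$ and $0<\epsilon<1$, put
\begin{align*}
\htop(\cU)&=\inf_{E,\delta}\limsup_n\frac1{|V_n|}
 \log\cN(\cU^{V_n},\Omega_n(E,\delta)),\\
h_\mu(\cU)&=\inf_\theta\limsup_n\frac1{|V_n|}
 \log\cN(\cU^{V_n},\Omega^\mu_n(\theta)),\\
h^-_\mu(\cU)&=\inf_\theta\limsup_n\frac1{|V_n|}\sup_\nu H_\nu(\cU^{V_n}),\\
h^e_\mu(\cU)&=\inf_\theta\limsup_n\frac1{|V_n|}\sup_\nu
 \log\cN(\cU^{V_n},\epsilon,\nu),
\end{align*}
where $\nu$ runs over the probability measures carried by
$\Omega_n^\mu(\theta)$. As in [Z], the last three are extended to a Borel cover
$\cU$ by taking the supremum of their values over the open covers that $\cU$
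refines. In particular $h_\mu(\alpha)$ is defined for partitions, and we put
\[h^+_\mu(\cU)=\inf_{\alpha\succeq\cU}h_\mu(\alpha).\]
\end{definition}

We shall use the following known results.

\begin{thm}\label{known}\hspace{1cm}
\begin{enumerate}
\item {\rm([Z], section 4)} For an open cover $\cU$,
$\htop(\cU)=\sup_{\mu\in\cM_G(X)}h_\mu(\cU)$.
\item {\rm([Z], section 6)} If $G$ is amenable, with F\o lner sequence $(F_n)$,
then for every Borel cover $\cU$,
\[h_\mu(\cU)=\lim_n\frac1{|F_n|}H_\mu\Big(\bigvee_{g\in F_n}g^{-1}\cU\Big).\]
In particular $h_\mu(\alpha)$ is then the classical entropy of a partition
$\alpha$.
\item {\rm([HYZ], section 4; [S] for $\fZ$)} If $G$ is amenable, the limit in
{\rm(2)} equals $h^+_\mu(\cU)$.
\end{enumerate}
\end{thm}

One half of the theorem of [S] holds for all sofic groups.

\begin{thm}\label{two}
For every cover $\cU$ and every choice of $0<\epsilon<1$,
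\[h^-_\mu(\cU)=h^e_\mu(\cU)=h_\mu(\cU)\le h^+_\mu(\cU).\]
\end{thm}

The proof rests on the greedy bound for fractional covers (see [Lo]).

\begin{lem}\label{greedy}
Let $\cW$ be a cover and let $\Omega$ be a nonempty set that meets $t$ atoms of
the algebra generated by $\cW$. There is a probability measure $\nu$ on
$\Omega$ with $\nu(W)\le(1+\log t)/\cN(\cW,\Omega)$ for all $W\in\cW$.
\end{lem}

\begin{proof}
Choose a point of $\Omega$ in each of the $t$ atoms. A subfamily of $\cW$ that
covers these points covers $\Omega$. Let $\lambda\in(0,1]$ be the minimum of
$\max_W\nu(W)$ over the probability measures $\nu$ on these points. Any
nonempty set of the points has a proportion at least $\lambda$ inside a single
$W$. So after $j$ greedy choices at most $t\exp(-\lambda j)$ points are
uncovered. Hence
$\cN(\cW,\Omega)\le1+\lambda^{-1}\log t\le\lambda^{-1}(1+\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
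It is enough to prove the equalities for open $\cU$. Let
$N=\cN(\cU^{V_n},\Omega_n^\mu(\theta))$. If $N=0$, the $n$-th terms in the
three definitions are all $-\infty$. Otherwise, for every $\nu$ carried by
$\Omega_n^\mu(\theta)$, both $H_\nu(\cU^{V_n})$ and
$\log\cN(\cU^{V_n},\epsilon,\nu)$ are at most $\log N$. The algebra generated
by $\cU^{V_n}$ has at most $2^{|\cU||V_n|}$ atoms. By Lemma \ref{greedy}, some
such $\nu$ gives measure at most $\lambda=(1+|\cU||V_n|)/N$ to each member of
$\cU^{V_n}$. For this $\nu$,
\[H_\nu(\cU^{V_n})\ge\log\frac1\lambda,\qquad
\cN(\cU^{V_n},\epsilon,\nu)\ge\frac{1-\epsilon}\lambda .\]
Thus both suprema are $\log N-O(\log|V_n|)$, which proves the equalities. The
inequality holds because $h_\mu$ is monotone under refinement.
\end{proof}

\section{The non amenable case}

In this section $G$ is not amenable, $K$ is a finite set with $|K|\ge2$, and
$\kappa$ is a probability measure of full support on $K$, with Shannon entropy
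$H(\kappa)$. We take $X=K^G$, $\mu=\kappa^G$ and $(gx)(h)=x(hg)$.

\begin{thm}\label{main}
For every $\epsilon>0$ there is a clopen cover $\cU$ of $X$, not depending on
the sofic approximation, with the following properties.
\begin{enumerate}
\item[(a)] For every partition $\alpha\succeq\cU$ there are a partition $\beta$
with $H_\mu(\beta)<\epsilon$ and a finite $E\subset G$, such that $x(e)$ is a
function of the $(\alpha\vee\beta,E)$-name of $x$.
\item[(b)] $h^+_\mu(\cU)\ge H(\kappa)-\epsilon$.
\item[(c)] $h^-_\mu(\cU)=h^e_\mu(\cU)\le\htop(\cU)<\epsilon$.
\end{enumerate}
\end{thm}

Here is the plan. We write down a system of local linear equations with far
more unknowns than equations, and a target $\xi(x)$ for the unknowns. On a
finite set $V_n$, linear algebra gives a solution that is near the target. On
$X$, the spectral gap prevents this, even for solutions that take boundedly
many values at each point. A member of $\cU$ proposes a solution on a large
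ball and pays for the proposal by disclosing information about $x$. It pays
when the proposal misses the target, and it discloses some hash values that
depend on the proposal. Consistent proposals disclose the same hash values over
and over, which is cheap. Many inconsistent proposals disclose almost all of
$x$.

We begin with some terminology and three general lemmas. For a word $a$ indexed
by $V_n$ and for $v\in V_n$, let $a^v(g)=a(\sigma_n(g)v)$, $g\in G$. We say that
a statement holds for \emph{almost all $v$} if it holds outside a set of
$o(|V_n|)$ points that does not depend on the words involved. The following
facts about $a\in K^{V_n}$ are standard (cf.\ [B]).
\begin{itemize}
\item[(M1)] For $g\in G$ and a locally constant function $f$ on $X$, we have
$f(ga^v)=f(a^{\sigma_n(g)v})$ and $a^v(e)=a(v)$ for almost all $v$. This is
immediate from the definition of a sofic approximation.
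\item[(M2)] Let $O$ be clopen, $\tau>0$, and $\nu(O)\le\tau$ for all
$\nu\in\cM_G(X)$. Then for large $n$, every $a$ has $a^v\in O$ for at most
$2\tau|V_n|$ points $v$. Indeed, by (M1), every weak$^*$ limit of measures
$\frac1{|V_n|}\sum_v\delta_{a^v}$ with $n\to\infty$ is invariant.
\item[(M3)] If $a$ has law $\kappa^{V_n}$ and $f$ is locally constant, then
$\frac1{|V_n|}\sum_vf(a^v)\to\int f\,d\mu$ in probability. Indeed, almost all
terms have mean $\int f\,d\mu$, and each term is independent of all but
boundedly many others, so Chebyshev's inequality applies.
\end{itemize}

The first lemma shows that (a) implies (b).

\begin{lem}\label{gen}
Let $\alpha,\beta$ be partitions and $E\subset G$ finite. If $x(e)$ is a
function of the $(\alpha\vee\beta,E)$-name of $x$, then
$h_\mu(\alpha)\ge H(\kappa)-H_\mu(\beta)$.
\end{lem}

\begin{proof}
Write $x(e)=\Psi((\alpha(gx),\beta(gx))_{g\in E})$, with $\Psi$ defined on all
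words, and let $0<\delta<\frac14$. Since $\mu$ is regular and $X$ is zero
dimensional, there are a compact set $Y$ and clopen partitions $\alpha',\beta'$
that agree with $\alpha,\beta$ on $Y$ and use the same labels, such that
\[\mu(X\setminus Y)<\frac{\delta}{4|E|},\qquad
H_\mu(\beta')<H_\mu(\beta)+\delta .\]
The sets $O_i=\{\alpha'=i\}\cup(X\setminus Y)$ form an open cover $\cV$ with
$\alpha\succeq\cV$. The clopen set
\[N=\{x\mid x(e)\ne\Psi((\alpha'(gx),\beta'(gx))_{g\in E})\}\]
lies in $\bigcup_{g\in E}g^{-1}(X\setminus Y)$, so $\mu(N)<\delta/4$.

Let $a$ have law $\kappa^{V_n}$. Enumerate $G=\{g_1,g_2,\dots\}$ and define a
random $\phi\in X^{V_n}$ as follows. If $\sigma_n(g_j)v\ne\sigma_n(g_i)v$ for
all $i<j$, put $\phi(v)(g_j)=a^v(g_j)$. Otherwise let $\phi(v)(g_j)$ be a new
independent letter with law $\kappa$. Each $\phi(v)$ has law $\mu$, and on any
fixed finite subset of $G$ it agrees with $a^v$ for almost all $v$. Fix
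$\theta$ and let $\cE$ be the event that
\begin{itemize}
\item $\phi(v)\notin Y$ for at most $\delta|V_n|$ points $v$;
\item $\phi\in\Omega_n^\mu(\theta)$, and $a^v\in N$ for at most
$\frac\delta2|V_n|$ points $v$;
\item $\kappa^{V_n}(a)\le\exp(-(H(\kappa)-\delta)|V_n|)$;
\item $\prod_v\mu\{\beta'=\beta'(a^v)\}\ge\exp(-(H_\mu(\beta)+\delta)|V_n|)$.
\end{itemize}
The first condition has probability at least $\frac34$, by Markov's inequality.
The others have probability tending to $1$, by (M1), (M3) and the law of large
numbers. So $\cE$ has probability at least $\frac12$ for large $n$.

Suppose that $\cE$ occurs and that $\phi$ lies in a given member
$\prod_vO_{i(v)}$ of $\cV^{V_n}$. For large $n$, the word $(\alpha'(a^v))_v$
differs from $(i(v))_v$ in at most $2\delta|V_n|$ places. By the last
condition, the word $(\beta'(a^v))_v$ has at most
$\exp((H_\mu(\beta)+\delta)|V_n|)$ possible values. By (M1), applying $\Psi$ to
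these two words gives a word that differs from $a$ in at most $\delta|V_n|$
places. By Lemma \ref{count}, there are at most
$\exp((H_\mu(\beta)+\delta+\psi(\delta))|V_n|)$ possibilities for $a$, where
\[\psi(\delta)=H(2\delta)+2\delta\log|\alpha|+H(\delta)+\delta\log|K|.\]
The third condition bounds the probability of each of them. Therefore
\[\cN(\cV^{V_n},\Omega_n^\mu(\theta))\ge\tfrac12
\exp\big((H(\kappa)-H_\mu(\beta)-2\delta-\psi(\delta))|V_n|\big)\]
for large $n$. As $\theta$ was arbitrary,
$h_\mu(\alpha)\ge h_\mu(\cV)\ge H(\kappa)-H_\mu(\beta)-2\delta-\psi(\delta)$.
Now let $\delta\to0$.
\end{proof}

\begin{lem}\label{marker}
For $0<\gamma<1$ and a finite nonempty $F\subset G$, there is a clopen set $D$
with $\mu(FD)\ge(1-\gamma)^2$ and $\nu(D)\le\frac1{\gamma|F|}$ for every
$\nu\in\cM_G(X)$.
\end{lem}

\begin{proof}
Since $G$ is infinite, $\mu$-almost every point has trivial stabilizer. So there
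are clopen sets $O_1,\dots,O_k$, whose union has $\mu$-measure at least
$1-\gamma$, such that for each $i$ the sets $gO_i$, $g\in F$, are disjoint.
Define clopen sets $D_i$ recursively: with $D_{<i}=\bigcup_{j<i}D_j$, let
\[D_i=\{x\in O_i\mid gx\notin FD_{<i}\text{ for at least }\gamma|F|
\text{ elements }g\in F\}.\]
Put $D=\bigcup_iD_i$. The sets $gD_i\setminus FD_{<i}$, for $g\in F$ and
$i\le k$, are pairwise disjoint. For fixed $i$ their $\nu$-measures add up to at
least $\gamma|F|\nu(D_i)$. Hence $\gamma|F|\nu(D)\le1$. If $x\in O_i$ then,
whether or not $x\in D_i$, we have $gx\in FD$ for at least $(1-\gamma)|F|$
elements $g\in F$. Integrating gives $\mu(FD)\ge(1-\gamma)^2$.
\end{proof}

\begin{lem}\label{hash}
Let $W,\Lambda$ be nonempty finite sets and $L,Q,T$ positive integers with
$|W|\le Q^L$ and $T\ge L\log_2(|\Lambda|Q)+2$. There are maps
$\pi_w:W\to\{1,\dots,Q\}$, $w\in\Lambda$, such that for any distinct
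$w_1,\dots,w_L$, every fiber of $(\pi_{w_1},\dots,\pi_{w_L})$ has fewer than $T$
points.
\end{lem}

\begin{proof}
Choose all values of all the maps independently and uniformly. The probability
of failure is at most
$(|\Lambda|Q)^L\binom{|W|}{T}Q^{-LT}\le2^{T-2}/T!<1$.
\end{proof}

We now set up the equations. Given $\epsilon$, fix $0<\gamma<\frac1{10}$, an
integer $L$ and a number $\eta$ such that
\begin{equation}\label{const}
3H(3\gamma)+3\gamma\log|K|+\gamma<\epsilon,\qquad L\ge\frac2{\gamma^2},
\qquad\eta=\frac\gamma{6L}.
\end{equation}

\medskip\noindent\textbf{The target}: Lemma \ref{marker}, applied to a set of at
least $\gamma^{-2}$ elements, gives a clopen set $\Xi$ with $\mu(\Xi)>0$ and
$\nu(\Xi)\le\gamma$ for all $\nu\in\cM_G(X)$. Choose $k$ with
$(1-\mu(\Xi))^k\le\gamma^2/2$. Choose $g_0,\dots,g_{k-1}\in G$ so that the
events $\{g_jx\in\Xi\}$ depend on disjoint sets of coordinates, and put
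\[\xi(x)=\sum_{j<k}2^j\chi_\Xi(g_jx).\]
Each value of $\xi$ has probability at most $(1-\mu(\Xi))^k$, so
\begin{equation}\label{target}
(\mu\times\mu)\{(x,x')\mid\xi(x)=\xi(x')\}\le\gamma^2/2 .
\end{equation}

\medskip\noindent\textbf{The spectral gap}: By Kesten's theorem [K], the average
over some finite symmetric subset of $G$ has norm less than $1$ in the regular
representation. For any Bernoulli shift over $G$ with finite base, the space of
mean zero $L^2$ functions has an orthonormal basis that $G$ permutes with finite
stabilizers, so it embeds in a multiple of the regular representation. Taking a
power of the average, we get $s_1,\dots,s_d\in G$ (with repetitions allowed)
such that $Pf=\frac1d\sum_if\circ s_i$ has norm at most $\eta/8$ on the mean zero
functions of every such shift. Thus, if $\lambda$ is the measure of such a
shift, $S,S'$ are measurable and $t\ge1$, then
\begin{equation}\label{gap}
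\big|\langle\chi_{S'},P^t\chi_S\rangle-\lambda(S)\lambda(S')\big|
\le(\eta/8)^t\sqrt{\lambda(S)\lambda(S')}.
\end{equation}
Let $B\subset G$ be a finite symmetric set containing $e,s_1,\dots,s_d$.

\medskip\noindent\textbf{The code}: Fix a prime $p>\max(d,L,2^k)$ and regard
$\xi$ as a map into $\fF_p$. Let $A=\fF_p^d$ and
\[C=\Big\{z\in A\;\Big|\;\sum_{i=1}^d i^jz_i=0
\text{ for }0\le j<\lfloor\eta d\rfloor\Big\}.\]
The subspace $C$ has codimension at most $\eta d$. Since Vandermonde
determinants do not vanish, each nonzero element of $C$ has more than $\eta d$
nonzero coordinates.
\begin{itemize}
\item For $z\in A$ and $u\in\fF_p$, let $\Delta(z,u)=\#\{i\mid z_i\ne u\}$. We
say that $z$ is \emph{close} to $u$ if $\Delta(z,u)\le\frac d{3L}$.
\item For $f:X\to A$, define $f^*:X\to A$ by $f^*(x)_i=f(s_ix)_i$.
\item A measurable $f:X\to A$ is an \emph{approximate solution} if $f(x)\in C$
and $f^*(x)\in C$ outside a set of $\mu$-measure at most $\eta/32$.
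\end{itemize}

\begin{lem}\label{rigid}
If $f$ is an approximate solution, then
\[\mu\{x\mid\Delta(f(x),\xi(x))\le d/3\}\le\gamma .\]
\end{lem}

\begin{proof}
Let $\bar\kappa$ be the copy of $\kappa$ on the diagonal of $K\times K$. For
$0\le\tau\le1$, let $\mu_\tau$ be the Bernoulli measure on
$X\times X=(K\times K)^G$ with base
$(1-\tau)\bar\kappa+\tau\,\kappa\times\kappa$. Both of its marginals are $\mu$.
Put $z(x,x')=f(x)-f(x')$ and $z^*(x,x')=f^*(x)-f^*(x')$, so that
$z_i^*=z_i\circ s_i$, and let
\[\omega(\tau)=\frac1d\sum_i\mu_\tau\{z_i\ne0\}
=\frac1d\sum_i\mu_\tau\{z^*_i\ne0\}.\]
Clearly $\omega(0)=0$. If we change $f$ on a set of measure at most $\delta$ so
that it becomes locally constant, then $\omega$ changes by at most $2\delta$ and
becomes a polynomial. Hence $\omega$ is continuous.

We claim that $\omega$ never takes the value $\eta^2/16$. Suppose that it does
at $\tau$, and let $S=\{z\ne0\}$ and $S^*=\{z^*\ne0\}$. Outside a set of
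$\mu_\tau$-measure at most $\eta/16$, both $z$ and $z^*$ lie in $C$. By the bound
on the nonzero elements of $C$,
\[\mu_\tau(S),\ \mu_\tau(S^*)\le\frac{\omega(\tau)}\eta+\frac\eta{16}
=\frac\eta8 .\]
A point at which $z^*_i\ne0$ lies in $S^*$, and its image under $s_i$ lies in
$S$. So by \eqref{gap},
\[\omega(\tau)\le\langle\chi_{S^*},P\chi_S\rangle
\le\frac{\eta^2}{64}+\frac{\eta^2}{64}<\frac{\eta^2}{16},\]
a contradiction. It follows that $\omega(1)<\eta^2/16$.

Let $R$ be the set in the statement. If $x,x'\in R$ and $\xi(x)\ne\xi(x')$, then
$z(x,x')$ has at least $d/3$ nonzero coordinates. Since $\mu_1=\mu\times\mu$,
\eqref{target} gives $\mu(R)^2\le\gamma^2/2+3\omega(1)\le\gamma^2$.
\end{proof}

The next lemma extends this to many valued solutions. Fix an integer
$q\ge64L/\eta$. Let $t\ge1$ be an integer, to be chosen later, and put
$m=2q+t$.
\begin{itemize}
\item A \emph{proposal} is a map $c:B^{2m}\to A$ such that $c(g)\in C$ and
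$(c(s_ig)_i)_{i=1}^d\in C$ for all $g\in B^m$. The zero map is an example.
\item Given a Borel map $x\mapsto c_x$ from $X$ to the set of proposals, define
a matrix with entries in $A$ by
\[M_x(u,g)=c_{ux}(gu^{-1}),\qquad u,g\in B^m.\]
This entry is the value that the point $ux$ proposes for the point $gx$.
\item For $0\le j\le m$, $\cL_j(x)$ is the set of distinct rows of the
$B^j\times B^j$ submatrix of $M_x$, and $\ell_j(x)=|\cL_j(x)|$.
\end{itemize}

\begin{lem}\label{list}
For any such map $x\mapsto c_x$, let
\begin{align*}
J&=\{x\mid\ell_m(x)\le L\},\\
Z&=\{x\mid w(e)\text{ is close to }\xi(x)\text{ for all }w\in\cL_m(x)\}.
\end{align*}
Then $\mu(Z)\le2\gamma$ or $\mu(J)\le2^{-t}$.
\end{lem}

\begin{proof}
Passing to a submatrix cannot increase the number of distinct rows. Also,
whenever both sides are defined,
\begin{equation}\label{shift}
M_{hx}(u,g)=M_x(uh,gh).
\end{equation}
Assume that $\mu(J)>2^{-t}$, and let $J_0=\{x\mid\ell_{2q}(x)\le L\}$. By
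\eqref{shift}, $\ell_{2q}(hx)\le\ell_m(x)$ for $h\in B^t$. Hence
$P^t\chi_{X\setminus J_0}$ vanishes on $J$, and \eqref{gap} gives
$\mu(J)\mu(X\setminus J_0)\le(\eta/8)^{2t}$. Therefore
\[\mu(X\setminus J_0)\le(\eta^2/32)^t\le\eta/64 .\]
On $J_0$ we have $1\le\ell_0\le\ell_2\le\dots\le\ell_{2q}\le L$, and at most $L$
of the $q$ steps are strict. So there is an even $j\le2q-2$ for which the set
\[J_1=\{x\in J_0\mid\ell_j(x)=\ell_{j+2}(x)\}\]
satisfies $\mu(J_0\setminus J_1)\le L/q\le\eta/64$. Define
\[f(x)=\frac1{\ell_{j+1}(x)}\sum_{w\in\cL_{j+1}(x)}w(e)\in A
\qquad\text{if }\ell_{j+1}(x)\le L,\]
and $f(x)=0$ otherwise. The division is legitimate because $L<p$.

Let $x\in J_1$ and $\ell=\ell_j(x)$. Choose $u_1,\dots,u_\ell\in B^j$ whose rows
in $M_x$ have distinct restrictions to $B^j$. For $h\in B$ we have
$B^j\subset B^{j+1}h\subset B^{j+2}$. Hence the $B^{j+1}h\times B^{j+1}h$
submatrix of $M_x$ has exactly $\ell$ distinct rows, and $u_1,\dots,u_\ell$
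represent them. By \eqref{shift},
\[f(hx)=\frac1\ell\sum_{r=1}^\ell M_x(u_r,h)
=\frac1\ell\sum_{r=1}^\ell c_{u_rx}(hu_r^{-1})\qquad\text{for all }h\in B.\]
Use this for $h=e,s_1,\dots,s_d$, together with the definition of a proposal at
$g=u_r^{-1}$. Since $C$ is a subspace, we get $f(x)\in C$ and $f^*(x)\in C$. As
$\mu(X\setminus J_1)\le\eta/32$, $f$ is an approximate solution.

If $x\in Z\cap J_0$, then $f(x)$ is an average of at most $L$ vectors that are
close to $\xi(x)$, so $\Delta(f(x),\xi(x))\le d/3$. By Lemma \ref{rigid},
$\mu(Z)\le\gamma+\eta/64\le2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Construction of the cover}: Let $b$ be a large multiple of $L$, and put
\[t=\lceil\log_2(b/\gamma)\rceil,\qquad m=2q+t,\qquad\Lambda=A^{B^m},\]
\[Q=|K|^{b/L},\qquad T=\lceil L\log_2(|\Lambda|Q)\rceil+2 .\]
None of $\gamma,L,d,p,q,B$ depends on $b$. So $\log|\Lambda|\le|B|^md\log p$ is
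bounded by a polynomial in $b$, and so is $T$. Fix $b$ so large that
\begin{equation}\label{T}
\log T\le\gamma^2b .
\end{equation}
Choose $F\subset G$ with $e\in F$ and $|F|=b$. Take $D$ from Lemma \ref{marker},
and take maps $\pi_w:K^F\to\{1,\dots,Q\}$, $w\in\Lambda$, from Lemma \ref{hash}.
Note that $\frac1{\gamma b}\le\gamma$, since $b\ge L$.

For $w\in\Lambda$ define a locally constant map $r_w=(r'_w,r''_w)$ on $X$ by
\[r'_w(x)=\begin{cases}*&\text{if $w(e)$ is close to $\xi(x)$,}\\
x(e)&\text{otherwise,}\end{cases}\]
\[r''_w(x)=\begin{cases}\pi_w(x|_F)&\text{if }x\in D,\\
*&\text{otherwise.}\end{cases}\]
For a proposal $c$ and $g\in B^m$, define $c^g\in\Lambda$ by $c^g(h)=c(hg)$. Let
$\zeta_c$ be the clopen partition of $X$ into the level sets of
\[x\mapsto\big(r_{c^g}(gx)\big)_{g\in B^m}.\]
The cover $\cU$ consists of all the atoms of all the partitions $\zeta_c$. The
sofic approximation played no part in its definition.

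\medskip\noindent\textbf{Proof of (a) and (b)}: Let $\alpha\succeq\cU$. For each
atom of $\alpha$, choose a proposal $c$ such that this atom lies in an atom of
$\zeta_c$. This defines a Borel map $x\mapsto c_x$. For $u\in B^m$, row $u$ of
$M_x$ is $w=(c_{ux})^{u^{-1}}$. The atom $\alpha(ux)$ determines this row, and it
determines $r_w(u^{-1}ux)=r_w(x)$. Thus:
\begin{itemize}
\item[$(*)$] The $(\alpha,B^m)$-name of $x$ determines $\cL_m(x)$, and it
determines $r_w(x)$ for every $w\in\cL_m(x)$.
\end{itemize}
We consider the two alternatives of Lemma \ref{list}.

Suppose that $\mu(Z)\le2\gamma$. Let $\beta(x)=x(e)$ on $Z$ and $\beta(x)=*$
elsewhere. Then $H_\mu(\beta)\le H(2\gamma)+2\gamma\log|K|<\epsilon$. If
$x\notin Z$, then $r'_w(x)=x(e)$ for some $w\in\cL_m(x)$. By $(*)$, (a) holds
with $E=B^m$.

Suppose now that $\mu(J)\le2^{-t}\le\gamma/b$. Let $D'=D\setminus J$. Then
\[\mu(FD')\ge\mu(FD)-b\mu(J)\ge1-3\gamma .\]
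For $x\in D'$ we have $|\cL_m(x)|>L$. So by Lemma \ref{hash}, the set
\[I(x)=\{z\in K^F\mid\pi_w(z)=r''_w(x)\text{ for all }w\in\cL_m(x)\}\]
has fewer than $T$ elements. It contains $x|_F$, and by $(*)$ it is determined
by the $(\alpha,B^m)$-name of $x$. Fix a linear order on $K^F$. Let $\beta_1(x)$
be the position of $x|_F$ in $I(x)$ if $x\in D'$, and $*$ otherwise. Let
$\beta_2(x)$ be $x(e)$ if $x\notin FD'$, and $*$ otherwise. By \eqref{const} and
\eqref{T}, $\beta=\beta_1\vee\beta_2$ satisfies
\[H_\mu(\beta)\le H(\gamma)+\frac{\log T}{\gamma b}+H(3\gamma)+3\gamma\log|K|
<\epsilon .\]
Put $E=B^mF^{-1}$. The $(\alpha\vee\beta,E)$-name of $x$ shows whether
$x'=g^{-1}x$ lies in $D'$ for some $g\in F$. If it does, the name determines
$I(x')$ and $\beta_1(x')$, hence $x'|_F$, hence $x(e)=x'(g)$. If it does not, then
$x(e)=\beta_2(x)$. This proves (a), and (b) follows from Lemma \ref{gen}.

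\medskip\noindent\textbf{Proof of (c)}: By Theorem \ref{two}, and because
$h_\mu(\cU)\le\htop(\cU)$, we only have to bound $\htop(\cU)$. Let $R_n$ be the
least number of members of $\cU^{V_n}$ that cover all the points
$(a^v)_{v\in V_n}$, $a\in K^{V_n}$. We first check that
\begin{equation}\label{Rn}
\htop(\cU)\le\limsup_n\frac1{|V_n|}\log R_n .
\end{equation}
The members of $\cU$ depend only on the coordinates in some finite set $E_0$.
For $\phi\in X^{V_n}$ put $a(v)=\phi(v)(e)$. Then $\phi(v)(g)=(g\phi(v))(e)$,
while $a^v(g)=\phi(\sigma_n(g)v)(e)$. So given $0<\delta<\frac12$, if $\delta'$
is small enough and $\phi\in\Omega_n(E_0,\delta')$, then $\phi(v)$ agrees with
$a^v$ on $E_0$ for all but at most $\delta|V_n|$ points $v$. By Lemma
\ref{count},
\[\cN(\cU^{V_n},\Omega_n(E_0,\delta'))\le
R_n\exp\big((H(\delta)+\delta\log|\cU|)|V_n|\big),\]
and \eqref{Rn} follows on letting $\delta\to0$.

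Let $\cC_n$ be the space of all $y\in A^{V_n}$ such that
\[y(v)\in C\quad\text{and}\quad\big(y(\sigma_n(s_i)v)_i\big)_{i=1}^d\in C
\qquad\text{for all }v\in V_n .\]
Its codimension is at most $2\eta d|V_n|$. So there is a set of coordinates
$(v,i)$, omitting at most $2\eta d|V_n|$ of them, on which the elements of
$\cC_n$ take all possible values, each exactly once. Fix such a set. Given
$a\in K^{V_n}$, let $y\in\cC_n$ be the element with $y(v)_i=\xi(a^v)$ on this
set. The number of points $v$ for which $y(v)$ is not close to $\xi(a^v)$ is at
most
\begin{equation}\label{far}
2\eta d|V_n|\cdot\frac{3L}d=\gamma|V_n| .
\end{equation}
Put $c_v=y^v|_{B^{2m}}$ and $w_v=y^v|_{B^m}$, and attach to $a$ the three words
\[\big(\xi(a^v)\big)_v,\qquad\big(r'_{w_v}(a^v)\big)_v,\qquad
\big(r''_{w_v}(a^v)\big)_v .\]
The first word determines $y$, and hence every $c_v$. By the definition of a
sofic approximation and (M1), for almost all $v$ the map $c_v$ is a proposal,
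and for all $g\in B^m$,
\[(c_v)^g=w_{\sigma_n(g)v},\qquad
r_{(c_v)^g}(ga^v)=r_{w_{\sigma_n(g)v}}\big(a^{\sigma_n(g)v}\big).\]
For these $v$, the three words therefore determine an atom of $\zeta_{c_v}$ that
contains $a^v$. At the remaining points we allow every member of $\cU$. It
follows that $R_n$ is at most $|\cU|^{o(|V_n|)}$ times the number of triples of
words that occur. We count them for large $n$, using Lemma \ref{count}.
\begin{itemize}
\item By (M1), the word $(\chi_\Xi(a^v))_v$ determines $\xi(a^v)$ for almost all
$v$. By (M2), it has at most $2\gamma|V_n|$ nonzero letters. So the first word
has at most $\exp((H(2\gamma)+o(1))|V_n|)$ values.
\item We have $w_v(e)=y(v)$ for almost all $v$. So by \eqref{far}, the second
word has at most $2\gamma|V_n|$ letters other than $*$. It has at most
$\exp((H(2\gamma)+2\gamma\log|K|)|V_n|)$ values.
\item By (M2), the third word has at most
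$\frac2{\gamma b}|V_n|\le2\gamma|V_n|$ letters other than $*$. Since
$\frac2{\gamma b}\log Q=\frac2{\gamma L}\log|K|\le\gamma\log|K|$, it has at most
$\exp((H(2\gamma)+\gamma\log|K|)|V_n|)$ values.
\end{itemize}
By \eqref{Rn} and \eqref{const},
$\htop(\cU)\le3H(2\gamma)+3\gamma\log|K|<\epsilon$.
\end{proof}

Remarks:
\begin{itemize}
\item The gap does not come from our choice of definitions. Any version of
$h^-_\mu$ or $h^e_\mu$ that uses particular measures on $\Omega_n^\mu(\theta)$
is at most $\htop(\cU)$. On the other side, suppose that $\alpha\succeq\cU$ is
measurable with respect to the factor generated by a partition $\alpha'$. By
(a), $\alpha'\vee\beta$ is a generator, so $H_\mu(\alpha')\ge H(\kappa)-\epsilon$
by [B]. Hence (b) also holds if partitions are measured by their outer Rokhlin
entropy.
\item The equations define an expander code in the sense of Tanner [T] and of
Sipser and Spielman [SS], and the use of \eqref{gap} in Lemma \ref{rigid} is the
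usual distance estimate for such codes. The interpolation between equal and
independent inputs in that lemma is the method of Gamarnik and Sudan [GS].
Lemma \ref{marker} is the greedy selection of Ornstein and Weiss [OW].
\item The closest use of codes in sofic entropy that we know of is by Austin,
Bowen and Shriver [ABS]. They show, among other things, that certain parity
check subshifts over free products of cyclic groups are not weakly contained in
a Bernoulli shift. Lemma \ref{rigid} is in the same spirit. The additional steps
here are the passage to many valued solutions in Lemma \ref{list} and the
construction of the cover.
\end{itemize}

\section{Ergodic decomposition and the amenable case}

In this section $G$ is amenable and $X$ is any $G$-system. In contrast with
Theorem \ref{main}, one partition now serves all invariant measures. The proof
is a measurable selection, based on the following known facts.

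\begin{thm}[{[V]; [HYZ], section 3}]\label{dec}
There is a Borel map $x\mapsto\mu_x$ from $X$ to the ergodic measures, such that
$\nu\{x\mid\mu_x=\nu\}=1$ for every ergodic $\nu$, and
$\mu=\int\mu_x\,d\mu(x)$ for every $\mu\in\cM_G(X)$. For every partition
$\alpha$, $h_\mu(\alpha)=\int h_{\mu_x}(\alpha)\,d\mu(x)$.
\end{thm}

\begin{thm}\label{uniform}
For every cover $\cU$ and $\epsilon>0$ there is a partition $\alpha\succeq\cU$
such that $h_\mu(\alpha)\le h_\mu(\cU)+\epsilon$ for all $\mu\in\cM_G(X)$.
\end{thm}

\begin{proof}
Write $\cU=\{U_1,\dots,U_M\}$. Call a Borel map $\alpha:X\to\{1,\dots,M\}$ a
selector if $x\in U_{\alpha(x)}$ for all $x$. Every partition that refines $\cU$
refines a selector. Fix a countable algebra that contains $\cU$ and generates
the Borel sets, and let $\alpha_1,\alpha_2,\dots$ list the selectors whose atoms
belong to it.

For any measure, these approximate every selector. Indeed, approximate the
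$i$-th atom by a subset $A_i$ of $U_i$ from the algebra, and send $x$ to the
first $i$ with $x\in A_i$ or, if there is none, to the first $i$ with
$x\in U_i$. Classical entropy is continuous in the partition, so
$h^+_\nu(\cU)=\inf_jh_\nu(\alpha_j)$ for all $\nu\in\cM_G(X)$.

Let $j(\nu)$ be the least $j$ with $h_\nu(\alpha_j)<h^+_\nu(\cU)+\epsilon$. By
Theorem \ref{known}(2), each $\nu\mapsto h_\nu(\alpha_j)$ is Borel, and hence so
is $j(\nu)$. Thus $\alpha(x)=\alpha_{j(\mu_x)}(x)$ is a selector. For ergodic
$\nu$ it equals $\alpha_{j(\nu)}$ $\nu$-almost everywhere. So for any
$\mu\in\cM_G(X)$ and any partition $\alpha'\succeq\cU$, Theorem \ref{dec} gives
\[h_\mu(\alpha)=\int h_{\mu_x}(\alpha)\,d\mu(x)\le
\int h_{\mu_x}(\alpha')\,d\mu(x)+\epsilon=h_\mu(\alpha')+\epsilon .\]
Take the infimum over $\alpha'$ and apply parts (2) and (3) of Theorem
\ref{known}.
\end{proof}

\section{Variational relations}

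The local variational principle for $h_\mu$ holds for every sofic group (Theorem
\ref{known}(1)). Its formulations in terms of partitions, which go back to [GW]
for $\fZ$, hold only for amenable groups.

\begin{thm}\label{char}
Let $G$ be a countably infinite sofic group, with any sofic approximation. The
following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is amenable.
\item[(b)] $h^-_\mu(\cU)=h^e_\mu(\cU)=h^+_\mu(\cU)$ for every $G$-system,
invariant measure $\mu$ and cover $\cU$.
\item[(c)] $h^+_\mu(\cU)\le\htop(\cU)$ for every $G$-system, invariant measure
$\mu$ and open cover $\cU$.
\item[(d)] For every $G$-system $X$ and open cover $\cU$,
\[\inf_{\alpha\succeq\cU}\ \sup_{\mu\in\cM_G(X)}h_\mu(\alpha)=\htop(\cU).\]
\item[(e)] There is a constant $c>0$ such that $h^+_\mu(\cU)\le c\,\htop(\cU)$
for every clopen cover $\cU$ of $\{0,1\}^G$, where $\mu$ is the uniform
Bernoulli measure.
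\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Then (b) follows from Theorems \ref{known} and \ref{two}. Since
$h_\mu(\alpha)\ge h_\mu(\cU)$ for all $\alpha\succeq\cU$, Theorem \ref{uniform}
shows that the left side of (d) equals $\sup_\mu h_\mu(\cU)$. By Theorem
\ref{known}(1) this is $\htop(\cU)$, so (d) holds.

Next, (b) implies (c) because $h^e_\mu(\cU)=h_\mu(\cU)\le\htop(\cU)$, and (d)
implies (c) by the definition of $h^+_\mu$. Clearly (c) implies (e).

Finally, suppose that $G$ is not amenable. For every $\epsilon>0$, Theorem
\ref{main} gives a clopen cover of $\{0,1\}^G$ with $\htop(\cU)<\epsilon$ and
$h^+_\mu(\cU)\ge\log2-\epsilon$. So (e) fails.
\end{proof}

\end{document}
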